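\documentclass[12pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RRR}{\mathbb{R}}
\newcommand{\CCC}{\mathbb{C}}
\newcommand{\PPP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\XX}{\mathcal{X}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\grank}{grank}
\DeclareMathOperator{\mtrank}{mtrank}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Ext}{Ext}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\begin{document}

\title{Typical ranks of ternary forms of large degree\\ over the real number field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

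\begin{abstract}
A real symmetric tensor chosen at random may take several ranks with positive
probability, and these are its typical ranks.
They are known for binary forms of every degree.
We study ternary forms of degree $d$, whose least typical rank is $d^2/6+O(d)$.
We show that the greatest typical rank lies between $3d^2/14-2d$ and $(d+2)^2/4$.
Hence it is not asymptotic to the generic rank over the complex number field,
and the number of typical ranks is of order $d^2$.
For the lower bound we degenerate the plane to the cone over a conic without real points.
\end{abstract}

\section{Introduction}

Writing an array as a sum of rank one arrays is a basic operation in data analysis;
see the survey by Kolda and Bader \cite{KB}.
Arrays of moments and cumulants are real and symmetric,
and for them one looks for real symmetric summands.

This paper deals with symmetric $3\times\cdots\times3$ tensors of order $d$,
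that is, ternary forms of degree $d$.
The rank of a real form $F$ is the least $r$ such that
$$F=c_1l_1^d+\cdots+c_rl_r^d$$
with real numbers $c_i$ and real linear forms $l_i$.
We call $r$ typical if the forms of rank $r$ have an interior point in the Euclidean topology.
Let $\mtrank(d)$ be the greatest typical rank of ternary forms of degree $d$, and
let $\grank(d)$ be their generic rank over $\CCC$.
The typical ranks are exactly the integers in $[\grank(d),\mtrank(d)]$, and
$\grank(d)$ is known (see Theorem~\ref{thm:known}).
So the problem is to find $\mtrank(d)$.

For binary forms of degree $d$ the typical ranks are $\lfloor d/2\rfloor+1,\ldots,d$.
This was conjectured by Comon and Ottaviani \cite{CO} and proved by Blekherman \cite{Bl}.
Much less is known for ternary forms.
Bernardi, Blekherman and Ottaviani \cite{BBO} give
$$\mtrank(3)=4,\qquad 7\leq\mtrank(4)\leq8,\qquad 8\leq\mtrank(5)\leq13,$$
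where the generic ranks are $4$, $6$ and $7$.
Micha{\l}ek, Moon, Sturmfels and Ventura \cite{MMSV} study the boundary of the set of
forms of rank $\grank(d)$ in low degrees.
For arbitrary $d$, Blekherman and Teitler \cite{BT} prove
$\grank(d)\leq\mtrank(d)\leq2\grank(d)$, so that
$$d^2/6+O(d)\leq\mtrank(d)\leq d^2/3+O(d).$$
Some monomials have rank about $d^2/4$ \cite{CCG}, but this gives no information on open sets.
As far as we know, no degree with $\mtrank(d)>\grank(d)+1$ has been found.
For comparison, Buczy\'nski and Micha{\l}ek \cite{BM} recently showed that all real
$n\times n\times n$ tensors have rank at most $n^2/3+O(n^{3/2})$,
so their typical ranks are all asymptotic to the generic rank.

Our aim is to show that ternary forms behave differently,
and to find the order of growth of the number of their typical ranks.

\begin{thm}\label{thm:main}
For every $d\geq1$,
$$\frac{3}{14}d^2-2d\ \leq\ \mtrank(d)\ \leq\ \left\lfloor\frac{(d+2)^2}{4}\right\rfloor.$$
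\end{thm}

\begin{cor}\label{cor:number}
Let $d\geq5$. The number of typical ranks of real ternary forms of degree $d$ is
at least $d^2/21-5d/2$ and at most $d^2/12+d/2+2$.
In particular it exceeds two for all $d\geq54$.
\end{cor}

We do not determine the exact leading constant of $\mtrank(d)$.

Our obstruction resembles one used by Sumi, Miyazaki and Sakata \cite{SMS}.
They attach a hypersurface to an $m\times n\times(m-1)n$ tensor and read off the rank from
the span of vectors supplied by its real points.
A second typical rank appears exactly when this hypersurface can have no real point.
A basic example is the conic
$$q=x^2+y^2+z^2=0,$$
since multiplication by the quaternion $xi+yj+zk$ has determinant $q^2$.

We make this conic an obstruction for ternary forms by using the surfaces
$$X_t=\{q=tw\},\qquad \deg x=\deg y=\deg z=1,\quad\deg w=2.$$
For $t\neq0$ the surface $X_t$ is the plane.
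The surface $X_0$ is the cone over the conic, and its only real point is the vertex.
So as $t\to0$, all points of a real decomposition move to the vertex.
Let $\mathfrak{L}_r$ be the set of limits of combinations of $r$ points which move in this way.
If $r=\mtrank(d)$, then $\mathfrak{L}_r$ is Zariski dense.
The difficulty is that a limit of spans need not be the span of the limit scheme.
We show that each element of $\mathfrak{L}_r$ comes from a doubled curve and a finite scheme,
both of controlled size (Theorem~\ref{thm:limit}).
The proof combines Reider's method \cite{Re} with Langton's elementary modifications \cite{La};
the same replacement of ideal sheaves by sheaves with torsion occurs in the work of
Arcara and Bertram \cite{AB}.
A count of parameters then gives the lower bound.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Typical rank}

By apolarity we regard a ternary form of degree $d$ as a linear functional $\ell$ on
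$\RRR[x,y,z]_d$. Powers of linear forms become evaluations at points of $\RRR^3$.
Thus the rank of $\ell$ is the least number of evaluations of which $\ell$ is a linear combination.
The functionals of a given rank form a semi-algebraic set.
Hence $\mtrank(d)$ is the least $r$ for which the functionals of rank at most $r$ are dense.

\begin{thm}[{\cite{AH}, \cite[Theorem~2]{BT}, \cite[Theorem~1.1]{BBO}}]\label{thm:known}
The typical ranks of real ternary forms of degree $d$ are the integers from $\grank(d)$ to
$\mtrank(d)$. For $d\geq5$ we have $\grank(d)=\lceil(d+1)(d+2)/6\rceil$.
\end{thm}

\begin{prop}\label{prop:compare}
$\mtrank(d-1)\leq\mtrank(d)$ for $d\geq2$.
\end{prop}

\begin{proof}
The linear map sending $\ell$ to the functional $f\mapsto\ell(xf)$ is surjective and does not
increase the rank.
\end{proof}

The rest of this section proves the upper bound.
We use the local apolar algebra of Bernardi and Ranestad \cite{BR} and split it into real points.
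The splitting is a real version of the theorem of Motzkin and Taussky \cite{MT}
(compare \cite{DG}), and we include a proof.

\begin{lemma}\label{lem:commuting}
A pair $(A,B)$ of commuting real nilpotent $n\times n$ matrices is a limit of pairs which are
simultaneously diagonalizable over $\RRR$.
\end{lemma}

\begin{proof}
Decompose $\RRR^n$ into $k=\dim\ker A$ Jordan blocks for $A$, with projections $E_1,\ldots,E_k$.
The centralizer of $A$, modulo its radical, is a product of full real matrix algebras,
and the $E_i$ map to the diagonal matrix units.
The image of $B$ is nilpotent. After moving the decomposition by a unit of the centralizer,
we may assume that this image is strictly upper triangular.

For $\tau\neq0$, the eigenvalues of $B_\tau=B+\tau\sum_i iE_i$ are then exactly
$\tau,2\tau,\ldots,k\tau$.
The $k$ generalized eigenspaces are stable under $A$.
Since $\dim\ker A=k$, the matrix $A$ has a single Jordan block on each of them.
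So on each of them $B_\tau=p(A)$ for some real polynomial $p$.
There we replace $A$ by a nearby matrix $A'$ with distinct real eigenvalues,
and $B_\tau$ by $p(A')$. Letting $A'\to A$ and then $\tau\to0$ proves the lemma.
\end{proof}

\begin{prop}\label{prop:upper}
$\mtrank(d)\leq\lfloor(d+2)^2/4\rfloor$.
\end{prop}

\begin{proof}
Put $z=1$, and extend a given $\ell$ to $\RRR[x,y]$ by zero on monomials of degree greater than $d$.
The kernel $\mathfrak{a}$ of the bilinear form $(f,g)\mapsto\ell(fg)$ is an ideal containing
$(x,y)^{d+1}$.
Let $k=\lfloor d/2\rfloor$.
If $f\in(x,y)^{k+1}$, then $\ell(fg)$ depends only on the terms of $g$ of degree at most $d-k-1$.
Therefore
$$n:=\dim\RRR[x,y]/\mathfrak{a}\leq\binom{k+2}{2}+\binom{d-k+1}{2}
=\left\lfloor\frac{(d+2)^2}{4}\right\rfloor.$$
Let $A$ and $B$ be the multiplications by $x$ and $y$ on $\RRR[x,y]/\mathfrak{a}$.
Then $\ell(f)=\ell(f(A,B)\cdot1)$.
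If we replace $(A,B)$ by a simultaneously diagonalizable real pair,
the right hand side becomes a combination of $n$ real evaluations of $f$.
By Lemma~\ref{lem:commuting}, $\ell$ is a limit of functionals of rank at most $n$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Degeneration}

In Sections 3--6 we let $d\geq2$ be even, and we put
$$e=2d,\qquad D=e+6.$$
Consider the graded ring
$$S=\RRR[t][x,y,z,w]/(q-tw),$$
where $\deg t=0$ and $\deg w=2$.
It is free over $\RRR[t]$, with a basis consisting of the monomials of degree at most one in $z$.
At a real value $t\neq0$ it becomes $\RRR[x,y,z]$.

At $t=0$, after extending scalars to $\CCC$ and parametrizing the conic, it becomes
$\CCC[u^2,uv,v^2,w]$. So the special fibre is
$$X=\Proj\CCC[u,v,w]=\PPP(1,1,4),$$
where $u,v,w$ have weights $1,1,4$, and degree $d$ in $S$ corresponds to weight $e$.
The surface $X$ is smooth except at the vertex $o=(0:0:1)$.
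Let $V_j$ be the space of polynomials of weight $j$, and let $h(j)=\dim V_j$.

We recall some standard facts \cite{Do}.
The surface $X$ is normal and Cohen--Macaulay, with dualizing sheaf $\OO(-6)$.
Its reflexive sheaves of rank one are the $\OO(j)$, and $\OO(j)$ is invertible if $4\mid j$.
We write $F(j)=F\otimes\OO(j)$ only in that case.
We have $H^0(\OO(j))=V_j$ and $H^1(\OO(j))=0$. Counting monomials gives
\begin{equation}\label{eq:chi}
8\chi(\OO(j))=(j+3)^2-\epsilon_j,\qquad
\epsilon_j=1,0,1,4\ \text{ for }\ j\equiv0,1,2,3\pmod 4,
\end{equation}
and $h(j)=\chi(\OO(j))$ for $j\geq-5$.

Let $\Lambda=\CCC[[s]]$ and $K=\CCC((s))$.
For a nonzero $t\in s\Lambda$, put $\XX=\Proj(S\otimes_{\RRR[t]}\Lambda)$ and $\LL=\OO_\XX(d)$.
Then $\XX$ is flat over $\Lambda$, with generic fibre $\PPP^2_K$ and special fibre $X$.
The sheaf $\LL$ is invertible and restricts to $\OO(e)$.
By base change, $H^0(\LL)=S_d\otimes\Lambda$ and $H^1(\LL)=0$.

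\begin{definition}\label{def:L}
A functional $\ell_0\in V_e^*$ belongs to $\mathfrak{L}_r$ if, for some $t$ as above,
it is the reduction modulo $s$ of a $\Lambda$-linear map $\ell\colon H^0(\LL)\to\Lambda$ of the
following kind: $\ell$ is a $K$-linear combination of evaluations at a set
$Z\subset\PPP^2(K)$ of at most $r$ points, each of which specializes to $o$.
\end{definition}

The next proposition is the only step of the lower bound which uses the real numbers.

\begin{prop}\label{prop:dense}
If $r\geq\mtrank(d)$, then $\mathfrak{L}_r$ is Zariski dense in $V_e^*$.
\end{prop}

\begin{proof}
Using the monomial basis of $S_d$, identify the spaces of real functionals on all the fibres.
It suffices to show that every real functional $\ell_0$ lies in $\mathfrak{L}_r$.

Consider the pairs $(t,\ell)$ such that $t>0$ and $\ell$ has rank at most $r$ on the fibre at $t$.
They form a semi-algebraic set, and $(0,\ell_0)$ is in its closure.
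By curve selection and the Tarski--Seidenberg principle \cite{BCR},
there is such a pair over the field of real Puiseux series, with limit $(0,\ell_0)$.
Write this $\ell$ as a combination of evaluations at points $p_i$ over that field,
scaled so that $q(p_i)=1$.
After a change of parameter, all the series involved are Laurent series in $s$.

Since $q(p_i)=1$ and the coefficients are real, the coordinates of $p_i$ lie in $\RRR[[s]]$.
On the other hand $w(p_i)=1/t$.
Thus $x^2/w,\ xy/w,\ldots,z^2/w$ all vanish at $p_i$ modulo $s$, and $p_i$ specializes to $o$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Classes of sheaves on the cone}

For a coherent sheaf $F$ on $X$, define $\deg F$ and $\kappa(F)$ by
\begin{equation}\label{eq:hilb}
8\chi(F(4n))=(\rk F)(4n+3)^2+2(\deg F)(4n+3)+\kappa(F)\qquad(n\in\mathbb{Z}).
\end{equation}
Both are additive in exact sequences.
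A torsion sheaf has nonnegative degree.
A sheaf of finite length $c$ has degree $0$ and $\kappa=8c$.
If $F$ is torsion free of rank one, then its double dual is $\OO(j)$ with $j=\deg F$.
We write $c(F)$ for the length of $\OO(j)/F$. By \eqref{eq:chi},
\begin{equation}\label{eq:rankone}
\kappa(F)=j^2-\epsilon_j-8c(F)\leq j^2-8c(F).
\end{equation}
In particular $\kappa(\OO)=-1$ and $\kappa(\OO(-D))=D^2-1$.

\begin{definition}
A torsion sheaf is \emph{negative} if each of its subsheaves $T$ satisfies
$$\kappa(T)\leq b^2-2Db+b,\qquad\text{where } b=\deg T.$$
\end{definition}

\begin{lemma}\label{lem:negative}
\begin{enumerate}
\item A negative sheaf has no nonzero subsheaf of finite length.
\item Subsheaves and extensions of negative sheaves are negative.
\item If $F$ is torsion free of rank one and $\OO(-D)\subset F$, then $F/\OO(-D)$ is negative.
\end{enumerate}
\end{lemma}

\begin{proof}
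The first claim is the case $b=0$ of the definition.
The second follows from additivity and $b_1^2+b_2^2\leq(b_1+b_2)^2$.
For the third, a subsheaf of degree $b$ is $F_1/\OO(-D)$, where $F_1$ is torsion free of rank one
and degree $b-D$.
If $b=0$, then $F_1=\OO(-D)$, because $\OO(-D)$ is reflexive.
If $b\geq1$, then \eqref{eq:rankone} gives $\kappa\leq(b-D)^2-D^2+1\leq b^2-2Db+b$.
\end{proof}

For the rest of this section, fix an integer $r$ with $0\leq r\leq d^2/4$.

\begin{definition}
Let $I$ be a coherent sheaf on $X$ with $\rk I=1$, $\deg I=0$ and $\kappa(I)=-1-8r$.
Let $T$ be its torsion subsheaf, and put $a=\deg T$ and $c=c(I/T)$.
We call $I$ \emph{admissible} if $T$ is negative and
\begin{equation}\label{eq:admissible}
a<D/2,\qquad 4c+a(e+4-a)\leq4r.
\end{equation}
\end{definition}

The following lemma is the main step of the paper.

\begin{lemma}\label{lem:step}
Let $I$ be admissible and let $\xi$ be a linear form on $H^1(I(e))$.
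Then there is a subsheaf $N\subset I$ with the following properties.
\begin{enumerate}
\item $Q=I/N$ is a negative torsion sheaf.
\item $\xi$ vanishes on the image of $H^1(N(e))$.
\item If $0\to Q\to I'\to N\to0$ is exact, then $I'$ is admissible.
\end{enumerate}
\end{lemma}

\begin{proof}
By Serre duality, $\xi$ is an element of $\Ext^1(I,\OO(-D))$. Let
\begin{equation}\label{eq:ext}
0\to\OO(-D)\to G\to I\to0
\end{equation}
be the corresponding extension.
The torsion subsheaf $T_1$ of $G$ embeds in $T$.
So $T_1$ is negative, and $b=\deg T_1$ satisfies $0\leq b\leq a\leq D/2-1$.
Put $E=D+b$. The sheaf $G'=G/T_1$ is torsion free of rank two and degree $-E$, and
\begin{equation}\label{eq:kappaG}
\kappa(G')\geq D^2-2-8r-b^2+2Db-b.
\end{equation}

First we find a destabilizing subsheaf of $G'$.
Choose an integer $n$ with $|4n+3-E/2|\leq2$.
By \eqref{eq:hilb} and \eqref{eq:kappaG},
$$8\chi(G'(4n))\geq\kappa(G')-\frac{E^2}{2}
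\geq\Bigl(\frac{D^2}{2}-2-8r\Bigr)+b\Bigl(D-\frac{3b}{2}-1\Bigr)>0.$$
So $H^0(G'(4n))\neq0$ or $H^2(G'(4n))\neq0$.
In the first case, let $F$ be the saturation of the image of a nonzero map $\OO(-4n)\to G'$.
In the second case, let $F$ be the kernel of a nonzero map $G'\to\OO(-4n-6)$.
In both cases $F$ and $F'=G'/F$ are torsion free of rank one, and
$$a':=-\deg F\leq E/2-1.$$
Put $c'=c(F)$. By \eqref{eq:rankone} we have $\kappa(G')\leq a'^2+(E-a')^2-8c'$.
Together with \eqref{eq:kappaG} this gives
\begin{equation}\label{eq:key}
4c'+a'(D+b-a')\leq4r+b^2+\frac b2+1.
\end{equation}

Next we define $N$.
The kernel of $G'\to I/T$ is saturated of rank one and has degree $a-E<-E/2$.
So it differs from $F$, and hence meets $F$ in zero.
This kernel contains $\OO(-D)$.
Therefore $\OO(-D)\to F'$ is injective, and comparing degrees gives $a'\geq b$.
Let $N\subset G$ be the preimage of $F$.
It meets $\OO(-D)$ in zero, so we may regard it as a subsheaf of $I$.
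Then $Q=I/N\cong F'/\OO(-D)$ is negative by Lemma~\ref{lem:negative}.
The extension \eqref{eq:ext} splits over $N$, which gives the second property by the
naturality of Serre duality.

Finally let $I'$ be as in the third property.
It has the same rank, degree and $\kappa$ as $I$.
Its torsion subsheaf is an extension of $T_1$ by $Q$, hence negative,
and its torsion free quotient is $F$.
So it remains to check \eqref{eq:admissible} for $a'$ and $c'$.
If $a'\geq D/2$, then $D/2\leq a'<E/2$, and so
$$a'(E-a')\geq\frac D2\Bigl(\frac D2+b\Bigr)\geq\frac{D^2}4+b^2+b.$$
Then \eqref{eq:key} gives $D^2/4\leq4r+1\leq d^2+1$, which is false. Thus $a'<D/2$.
Since $a'\geq b$, the inequality \eqref{eq:key} also gives
$$4c'+a'(e+4-a')\leq4r+1-\frac32a'.$$
This is the required bound if $a'\geq1$. If $a'=0$, it gives $c'\leq r$, since $c'$ is an integer.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
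\section{Description of the limits}

For an integer $a\geq0$, let $a^+$ be the least multiple of $4$ with $a^+\geq a$.

\begin{thm}\label{thm:limit}
Let $r\leq d^2/4$ and $\ell_0\in\mathfrak{L}_r$.
Then there are integers $a,c\geq0$ satisfying \eqref{eq:admissible},
a nonzero $f\in V_a$, and a subsheaf $J\subset\OO(j)$, where $j=e-a-a^+$, such that
\begin{enumerate}
\item $\OO(j)/J$ has length $c$ and is supported in $\{o\}\cup\{f=0\}$, and
\item $\ell_0(u^{a^+-a}f^2p)=0$ for all $p\in H^0(J)$.
\end{enumerate}
\end{thm}

Take $\XX$, $\ell$ and $Z$ as in Definition~\ref{def:L}.
The conclusion only weakens when $r$ grows, so we may assume that $Z$ has exactly $r$ points.
Fix a $K$-linear map $\tilde\ell\colon H^0(\LL|_Z)\to K$ which induces $\ell$.

Let $\II\subset\OO_\XX$ be a coherent ideal sheaf which restricts to the ideal of $Z$ on the generic fibre.
It has no $s$-torsion, so it is flat over $\Lambda$.
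Hence $I=\II/s\II$ has the Hilbert polynomial of the ideal of $Z$.
That is, $\rk I=1$, $\deg I=0$ and $\kappa(I)=-1-8r$.
We call $\II$ a \emph{model} if $I$ is admissible and the zero set of $\II$ in $X$ is a proper
subset with no isolated point other than $o$.
The ideal of the closure of $Z$ is a model, with $a=0$ and $c=r$,
because this closure is flat over $\Lambda$ and meets $X$ only at $o$.

The finitely generated $\Lambda$-module $H^0(\LL/\II\LL)$ maps to $H^0(\LL|_Z)$.
Let $\mu(\II)$ be the least integer $\mu\geq0$ such that $\tilde\ell$ takes values in
$s^{-\mu}\Lambda$ on this module.

\begin{lemma}\label{lem:descent}
There is a model $\II$ with $\mu(\II)=0$.
\end{lemma}

\begin{proof}
Let $\II$ be a model with $\mu=\mu(\II)\geq1$. We construct a model with smaller $\mu$.
Since $H^1(\LL)=0$, the module $H^1(\II\LL)$ is the cokernel of $H^0(\LL)\to H^0(\LL/\II\LL)$.
As $\ell$ takes values in $\Lambda$, the map $\tilde\ell$ induces
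$$\eta\colon H^1(\II\LL)\to s^{-\mu}\Lambda/\Lambda.$$
Then $s^{\mu-1}\eta$ has values in $s^{-1}\Lambda/\Lambda\cong\CCC$.
So it is a linear form on the space $H^1(\II\LL)/sH^1(\II\LL)$, which embeds in $H^1(I(e))$.
Extend it to a linear form $\xi$ on $H^1(I(e))$, and take $N$ and $Q$ from Lemma~\ref{lem:step}.

Let $\II'\subset\II$ be the preimage of $N$. It contains $s\II$.
Since $s\II/s\II'\cong Q$ and $\II'/s\II=N$, there is an exact sequence
$$0\to Q\to\II'/s\II'\to N\to0.$$
Thus $\II'/s\II'$ is admissible.
The zero set of $\II'$ is the union of that of $\II$ and the support of $Q$.
This support is a union of curves by Lemma~\ref{lem:negative}. So $\II'$ is a model.

The map $\II'\to I$ factors through $N$.
Hence $s^{\mu-1}\eta$ vanishes on the image of $H^1(\II'\LL)$.
This says that $\mu(\II')\leq\mu-1$.
\end{proof}

\begin{lemma}\label{lem:vanish}
If $\mu(\II)=0$, then $\ell_0$ vanishes on the image of $H^0(I(e))\to V_e$.
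\end{lemma}

\begin{proof}
Take a section of $I(e)$, and lift its image in $V_e$ to $P\in H^0(\LL)$.
On an affine cover of $\XX$, lift the section itself to sections $P_\alpha$ of $\II\LL$.
Then $P-P_\alpha\in s\LL$ and $P_\alpha-P_\beta\in s\II\LL$.
So the sections $(P-P_\alpha)/s$ glue to an element $m\in H^0(\LL/\II\LL)$,
and $sm$ is the class of $P$.
Therefore $\ell(P)=s\tilde\ell(m)\in s\Lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Take $\II$ from Lemma~\ref{lem:descent}, and let $T$, $a$, $c$ belong to $I=\II/s\II$.
The image $\bar I$ of $I$ in $\OO_X$ is a nonzero ideal, so $\bar I\cong I/T$.
Hence $\bar I=fJ_0$, where $f\in V_a$ and $J_0\subset\OO(-a)$ has colength $c$.
By the definition of a model, the zero set of $\bar I$ lies in $\{o\}\cup\{f=0\}$.
So do the supports of $\OO(-a)/J_0$ and of $T$.

Put $g=u^{a^+-a}f$. We claim that $g$ annihilates $T$.
The kernel and the cokernel of multiplication by $s$ on $\OO_\XX/\II$ are isomorphic to
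$T$ and $\OO_X/\bar I$ respectively.
Let $\gamma$ be the generic point of a component of $\{f=0\}$.
The stalk of $\OO_\XX/\II$ at $\gamma$ has finite length,
since the closure of $Z$ meets $X$ only at $o$.
So this kernel and cokernel have the same length at $\gamma$,
namely the order of $f$ in the discrete valuation ring $\OO_{X,\gamma}$.
Hence $gT_\gamma=0$.
The image of $g\colon T(-a^+)\to T$ thus has finite length,
and it is zero by Lemma~\ref{lem:negative}.

It follows that $g\colon I(e-a^+)\to I(e)$ factors through $\bar I(e-a^+)$.
Put $J=J_0(e-a^+)$.
For $p\in H^0(J)$, the product $fp$ is a section of $\bar I(e-a^+)$,
so $gfp$ lies in the image of $H^0(I(e))$.
By Lemma~\ref{lem:vanish}, $\ell_0(gfp)=0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Dimension}

A free point of a surface, together with its coefficient, has three parameters.
We show that at the vertex each unit of length contributes at most $7/3$ parameters,
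up to a small error.

Grade $\CCC[u,v]=M_0\oplus M_1\oplus M_2\oplus M_3$ by degree modulo $4$, with indices read modulo $4$.
The chart $w\neq0$ of $X$ has coordinate ring $M_0$, and $\OO(j)$ corresponds there to the module $M_j$.
Let $\mathfrak{G}_n$ be the set of ideals $\mathfrak{a}\subset\CCC[u,v]$ of colength $n\geq1$ which are
homogeneous for this grading, are $(u,v)$-primary, and have a Gorenstein quotient.
We regard it as a subset of the Hilbert scheme of $n$ points of $\CCC^2$.

\begin{lemma}\label{lem:gorenstein}
$\dim\mathfrak{G}_n\leq n/3+\sqrt n+4$.
Moreover, for $\mathfrak{a}\in\mathfrak{G}_n$, each of the four graded parts of
$\CCC[u,v]/\mathfrak{a}$ has dimension at least $(n-3\sqrt n)/4$.
\end{lemma}

\begin{proof}
Give $u$ and $v$ the weights $k+1$ and $k$, with $k$ large, and take initial terms of lowest weight.
The group $\mathrm{GL}(2)$ acts on $\mathfrak{G}_n$.
After a general linear change of $u,v$, the initial ideal of $\mathfrak{a}$ is the generic initial
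ideal of its tangent cone. So it is strongly stable \cite[Section~15.9]{Ei}.
Thus its standard monomials form a diagram with rows
$$\{u^mv^{i-1}\mid0\leq m<\lambda_i\}\quad(1\leq i\leq\nu),\qquad
\lambda_1>\cdots>\lambda_\nu\geq1.$$

Put $\delta_i=\lambda_i+i-1-\nu\geq0$.
For $\delta\geq0$, the Hilbert function of the tangent cone drops in degree $\nu+\delta$ by the
number of $i$ with $\delta_i=\delta$.
A Gorenstein ideal of height two in $\CCC[[u,v]]$ is a complete intersection \cite[Corollary~21.20]{Ei}.
By a theorem of Macaulay \cite{Ma} (see also \cite{Br,Ia}), the Hilbert function of such a
complete intersection drops by at most one in each degree.
So $\delta_1>\cdots>\delta_\nu$, and
\begin{equation}\label{eq:n}
n=\sum_i\delta_i+\frac{\nu(\nu+1)}2\geq\nu^2.
\end{equation}
Row $i$ has at least $(\lambda_i-3)/4$ monomials in each class modulo $4$.
With $\nu\leq\sqrt n$, this proves the second claim.

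For the first claim, we bound the dimension of the set of graded ideals with this initial ideal.
The Hilbert scheme is smooth, and so is the locus of graded ideals,
since it is the fixed locus of a cyclic group of order $4$.
The tangent space of the Hilbert scheme at a monomial ideal has two basis vectors for each box of
the diagram. If the box has $\alpha$ boxes after it in its row and $\beta$ after it in its column,
these vectors shift exponents by $(\alpha,-\beta-1)$ and $(-\alpha-1,\beta)$;
see \cite{ES} and \cite[Chapter~5]{Na}.
Our set lies in a Bia{\l}ynicki-Birula cell \cite{BB} of the locus of graded ideals.
The dimension of this cell is the number of shifts which have positive weight and total degree
divisible by $4$.
Since the $\lambda_i$ are distinct, $\alpha\geq\beta$, so the second shift has negative weight.
Hence the dimension is at most the number of boxes with $\alpha-\beta\equiv1\pmod4$.

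Go along row $i$ from its last box to its first.
Then $\alpha-\beta$ runs from $0$ to $\delta_i$.
It increases by one at each step, except on entering the last column of a row $i'>i$,
where it repeats the value $\delta_i-\delta_{i'}$.
So the number of boxes in question is $P_1+P_2$, where
$$P_1=\sum_i\lceil\delta_i/4\rceil,\qquad
P_2=\#\{(i,i')\mid i<i',\ \delta_i-\delta_{i'}\equiv1\ (\mathrm{mod}\ 4)\}.$$
For fixed $i$ the differences $\delta_i-\delta_{i'}$ are distinct and lie in $[1,\delta_i]$,
so $P_2\leq P_1$.
In a pair counted by $P_2$ the two numbers have different parity, so $P_2\leq\nu^2/4$.
By \eqref{eq:n},
$$P_1+P_2\leq\frac43P_1+\frac23\cdot\frac{\nu^2}4
\leq\frac13\sum_i\delta_i+\nu+\frac{\nu^2}6\leq\frac n3+\sqrt n.$$
There are finitely many diagrams, and the change of coordinates adds at most $4$ to the dimension.
\end{proof}

\begin{lemma}\label{lem:local}
Fix integers $j$ and $c\geq0$ and a nonzero $f\in V_a$.
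Consider the functionals on $V_j$ which vanish on $H^0(J)$ for some $J\subset\OO(j)$ such that
$\OO(j)/J$ has length $c$ and is supported in $\{o\}\cup\{f=0\}$.
They form a set of dimension at most $7c/3+4\sqrt c+10$.
\end{lemma}

\begin{proof}
Such a functional is induced by a linear form on $H^0(\OO(j)/J)$.
So it is a sum of local terms, one for each point $p$ of the support.
Let $c_p$ be the length at $p$. There are finitely many ways of distributing the lengths.

A point $p\neq o$ is smooth and moves on the curve $\{f=0\}$.
The subschemes of length $c_p$ supported at $p$ have $c_p-1$ parameters \cite{Br},
and the linear form has $c_p$. So $p$ contributes at most $2c_p$.

The term at $o$ is a functional $\varphi$ on $M_j$.
It vanishes on an $M_0$-submodule $M'$ such that $M_j/M'$ has length $c_o$ and is supported at the origin.
Suppose that $\varphi\neq0$. Extend $\varphi$ by zero on the other three parts of $\CCC[u,v]$, and put
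$$\mathfrak{a}=\{g\in\CCC[u,v]\mid\varphi(g\,\CCC[u,v])=0\}.$$
Then $\mathfrak{a}\in\mathfrak{G}_n$ for some $n$, and $M'\subset\mathfrak{a}$.
So $\varphi$ is a linear form on the $j$-th part of $\CCC[u,v]/\mathfrak{a}$,
which has dimension at most $c_o$.
By Lemma~\ref{lem:gorenstein}, $n\leq4c_o+3\sqrt n$, and hence $\sqrt n\leq2\sqrt{c_o}+3$.
The number of parameters of $(\mathfrak{a},\varphi)$ is therefore at most
$$\frac n3+\sqrt n+4+c_o\leq\frac73c_o+2\sqrt n+4\leq\frac73c_o+4\sqrt{c_o}+10.$$
Adding the contributions of all points gives the bound.
\end{proof}

\begin{prop}\label{prop:count}
If $r\leq d^2/4$ and $\mathfrak{L}_r$ is Zariski dense in $V_e^*$, then there are integers $a,c\geq0$
satisfying \eqref{eq:admissible} and
$$h(e-a-a^+)\leq h(a)+\frac73c+2d+9.$$
\end{prop}

\begin{proof}
Fix $a$ and $c$, and put $j=e-a-a^+$.
The functionals $\ell_0$ which satisfy the conclusion of Theorem~\ref{thm:limit} with these
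values form a constructible set, and we bound its dimension.
The polynomial $f$, up to a scalar, has $h(a)-1$ parameters.
Given $f$, the functional $p\mapsto\ell_0(u^{a^+-a}f^2p)$ on $V_j$ lies in the set of
Lemma~\ref{lem:local}.
Given both, $\ell_0$ lies in an affine space of dimension $h(e)-h(j)$.
So the dimension is at most
$$h(a)+\frac73c+4\sqrt c+9+h(e)-h(j).$$
Only finitely many pairs $(a,c)$ satisfy \eqref{eq:admissible}.
For one of them this number must be at least $h(e)$.
Finally $c\leq r\leq d^2/4$, so $4\sqrt c\leq2d$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm:main}}

We first treat even degrees.

\begin{lemma}\label{lem:even}
If $d\geq2$ is even, then $\mtrank(d)\geq\dfrac3{14}d^2-\dfrac67d-5$.
\end{lemma}

\begin{proof}
Let $r=\mtrank(d)$ and $e=2d$. We may assume that $r\leq d^2/4$.
By Proposition~\ref{prop:dense} we can take $a$ and $c$ as in Proposition~\ref{prop:count}.
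By \eqref{eq:admissible} we have $a\leq e/2+2$ and
\begin{equation}\label{eq:r}
r\geq c+\frac{a(e+4-a)}4.
\end{equation}

Suppose that $a>e/3$. The function $a(e+4-a)$ increases for $a\leq e/2+2$.
So $r\geq e^2/18=2d^2/9$, which is more than we need.

Suppose that $a\leq e/3$. Then $j=e-a-a^+$ satisfies $j+3\geq e-2a\geq0$.
By \eqref{eq:chi}, $h(j)\geq(e-2a)^2/8-1/2$ and $h(a)\leq(a+3)^2/8$.
Hence Proposition~\ref{prop:count} gives
$$\frac73c\geq\frac{(e-a)(e-3a)}8-\frac34a-2d-11.$$
Substituting this in \eqref{eq:r}, we obtain
$$r\geq\frac{(e-a)(3e+5a)}{56}+\frac{19}{28}a-\frac67d-\frac{33}7.$$
Since $(e-a)(3e+5a)=3e^2+a(2e-5a)\geq12d^2$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Proposition~\ref{prop:upper}.
The lower bound is negative for $d\leq9$, so let $d\geq10$.
If $d$ is even, it follows from Lemma~\ref{lem:even}.
If $d$ is odd, then Proposition~\ref{prop:compare} and Lemma~\ref{lem:even} give
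$$\mtrank(d)\geq\mtrank(d-1)\geq\frac3{14}d^2-\frac97d-\frac{55}{14}\geq\frac3{14}d^2-2d.$$
This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:number}]
By Theorem~\ref{thm:known}, there are $\mtrank(d)-\grank(d)+1$ typical ranks, and
$$\frac{d^2+3d+2}6\leq\grank(d)\leq\frac{d^2+3d+6}6.$$
Both bounds now follow from Theorem~\ref{thm:main}.
For $d\geq54$ we have $d^2/21-5d/2>2$.
\end{proof}

\end{document}
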